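\documentclass[prl,onecolumn]{revtex4-2}
\usepackage{amsmath,amssymb}
\newcommand{\dg}{\dagger}
\newcommand{\E}{\mathcal{E}}
\newcommand{\T}{\mathsf{T}}
\newcommand{\bq}{\mathbf{q}}
\newcommand{\bv}{\mathbf{v}}
\newcommand{\bw}{\mathbf{w}}
\newcommand{\be}{\mathbf{e}}

\begin{document}
\title{Scalable quantum simulation of Holstein polarons with globally driven trapped ions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We show that an array of ion microtraps, driven by at most two plane-wave forces at a time, simulates the Holstein model in one and two dimensions for any ratio of hopping to phonon frequency, any coupling strength and any filling. A particular elliptical ion orbit cancels the resonant Coulomb hopping of one phonon branch in all directions of the plane, and quasiperiodic steering of the beams confines the carrier hopping to nearest neighbors. For harmonic traps and linear forces, we prove that the error on local observables is linear in the duration of a drive cycle, polynomial in time and independent of the number of ions. The proof needs no phonon cutoff and no motional rotating-wave approximation. The polaron energy, residue and phonon number follow from spin measurements on an array whose side is logarithmic in the inverse error. Eight-level ions realize the two-dimensional Hubbard--Holstein model with fermionic statistics.
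\end{abstract}

\maketitle

Trapped ions carry both ingredients of an electron-phonon problem. Their internal levels, coupled by state-dependent forces~\cite{Porras}, can represent the carriers, while their vibrations supply untruncated bosons. A natural target is the Holstein model~\cite{Holstein}, in which carriers hop between adjacent sites with amplitude $J$ and displace local oscillators of frequency $\omega$. Its single-carrier ground state ranges from a nearly free particle to a small polaron~\cite{Alexandrov}. Its dynamics is especially hard to compute for slow phonons, at finite density and in two dimensions.

Stojanovi\'c, Shi, Bruder and Cirac~\cite{SSBC} proposed to simulate the anti-adiabatic regime, $J\ll\omega$, with a chain of microtraps in static standing waves. The restriction arises because the Coulomb force that moves the carriers also moves the phonons, with some amplitude $\kappa$. Their formulas give $J/\omega=16\beta\eta^{4}\kappa/J$, where the stiffness parameter $\beta$ and the reduced force $\eta$ are small. For $\beta=\eta=\kappa/J=0.1$ one finds $J/\omega\approx2\times10^{-5}$. Kn\"orzer \emph{et al.}~\cite{Knorzer} reach $J\sim\omega$ and finite filling in a different model, with dispersive phonons and dipolar hopping. A digital scheme~\cite{Mezzacapo} and the recent programmable simulator of Marijanovi\'c \emph{et al.}~\cite{Marijanovic} instead address the normal modes of a chain separately. The latter uses site-resolved beams with one tone per mode, and its carriers are hard-core bosons with power-law hopping. In these mode-resolved schemes the number of tones grows with the number of ions $N$, while the mode spacing shrinks.

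In this Letter we give a scheme whose controls, speed and local error are all independent of $N$, and which converges to the Holstein model itself in one and two dimensions. To our knowledge no earlier trapped-ion proposal has these properties. We build on closed-loop pushing gates~\cite{Pushing}, on the use of a detuning as the phonon frequency (as in Ref.~\cite{Marijanovic}), and on the filtering of couplings by phase gradients~\cite{Filter,Nevado}. Size-independent error bounds from Lieb--Robinson estimates follow the approach of Ref.~\cite{Trivedi}; see Ref.~\cite{Junemann} for such estimates in ion crystals. The new elements are a flat phonon branch for planar arrays, a filter that acts at all distances with a fixed cycle length, and the error bound for the resulting unbounded, long-range Hamiltonian.

\textit{System and effective Hamiltonian}.-- Ions of mass $m$ occupy an open chain ($D=1$) or a rectangle of the square lattice ($D=2$) in the $xy$ plane, with spacing $d_0$. As in Ref.~\cite{SSBC}, the motion is harmonic and the light forces are linear. The static fields of the other ions are included in the traps, which are tuned to be identical. With $\hbar=1$,
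\begin{equation}\label{vib}
H_{\rm vib}=\sum_{j}\sum_{s=1}^{3}\nu_s a^\dg_{js}a_{js}+\sum_{i<j}\bq_i\cdot\T_{i-j}\bq_j ,\qquad
\T_r=\frac{e^2}{d_0^3}\,\frac{1-3\hat r\hat r^{T}}{|r|^3},
\end{equation}
where $\bq_j=\sum_s(\bv_s a_{js}+\text{H.c.})$ is the displacement of ion $j$. In a magnetic field the polarizations $\bv_s$ can be complex and a frequency $\nu_s$ can be negative~\cite{Jain}. We require the six numbers $\pm\nu_s$ to be distinct, and denote their smallest spacing by $\Delta$.

The resonant part of the Coulomb term moves a phonon of branch $s$ with amplitude
\begin{equation}\label{kappa}
\kappa^s_r=\bv_s^*\cdot\T_r\bv_s=\frac{e^2}{d_0^3}\,\frac{|\bv_s|^2-3|\hat r\cdot\bv_s|^2}{|r|^3}.
\end{equation}
In a chain this vanishes for linear polarization at the magic angle, a familiar way to cancel dipolar couplings~\cite{Magic}. In the plane, its vanishing for $r=\hat x$, $\hat y$ and $\hat x+\hat y$ requires $|v_x|^2=|v_y|^2=|\bv|^2/3$ and $\mathrm{Re}(v_x^*v_y)=0$. Up to a rotation about $z$, this means
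\begin{equation}\label{magic}
\bv\propto(1,\pm i,1).
\end{equation}
Conversely, this vector satisfies $|\hat r\cdot\bv|^2=|\bv|^2/3$ for every $\hat r$ in the plane. Thus \emph{a branch of a planar array has no resonant hopping if and only if its orbit is an ellipse of axis ratio $\sqrt2$, tilted by $45^\circ$ about an in-plane minor axis}. Neither linear nor circular orbits qualify.

An elliptical Penning trap~\cite{Kretzschmar} produces this orbit with static fields. Take $\hat X=(\hat x+\hat z)/\sqrt2$ and $\hat Y=\hat y$, and direct the magnetic field along $\bw=(\hat z-\hat x)/\sqrt2$. Let $\omega_c$ be the cyclotron frequency, pick $0<\Omega\le\omega_c/4$, and use the potential energy
\begin{equation}
\tfrac m2\big[(k_X+k_Y)(\bw\cdot\bq)^2-k_XX^2-k_YY^2\big],\qquad
k_X=\frac{\omega_c\Omega}{\sqrt2}-\Omega^2,\quad k_Y=\sqrt2\,\omega_c\Omega-\Omega^2,
\end{equation}
which obeys Laplace's equation. The radial equations $\ddot X=k_XX+\omega_c\dot Y$ and $\ddot Y=k_YY-\omega_c\dot X$ have the solution $(X,Y)=(\sqrt2\cos\Omega t,-\sin\Omega t)$. This is the magnetron mode, and it has the polarization \eqref{magic}. The frequencies are
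\begin{equation}\label{freq}
\nu_1=-\Omega,\qquad \nu_2^2=k_X+k_Y,\qquad \nu_3^2=\omega_c^2-\nu_2^2-\Omega^2,
\end{equation}
with $\Omega<\nu_2<\nu_3$. The modes $b_j\equiv a_{j1}$ will be the Holstein phonons. Branch 2, an ordinary oscillator along $\bw$, will mediate the carrier hopping. Its coupling $\bw\cdot\T_r\bw$ is nonzero on both kinds of bond: it equals $-e^2/2d_0^3$ for $r=\hat x$ and $e^2/d_0^3$ for $r=\hat y$. For a chain along $x$, traps without magnetic field also work, with $\bv_1\propto(1,0,\sqrt2)$ and $\bw=\hat y$.

We will realize any Hamiltonian of the form
\begin{equation}\label{target}
H=\sum_{l=1}^{L}J_l\sum_j\chi^l_j\,S^l_jS^l_{j+\be_l}
+\sum_j\big[h_j+\omega b_j^\dg b_j+g\omega\,n_j(b_j+b_j^\dg)\big].
\end{equation}
Here $S^l$, $h$ and $n$ are Hermitian operators on the internal levels, the same for all ions, with $(S^l)^2=1$ and $\|n\|\le2$. The vector $\be_l$ is a lattice unit vector. The factor $\chi^l_j$ is either $1$ or $[1\pm(-1)^{j\cdot\be_l}]/2$, so it selects all bonds of the array along $\be_l$ or every second one. For two-level ions we take $S^l=\sigma^x,\sigma^y$ on all bonds, $L=2D$, $J_l=-J/2$, $n=(1+\sigma^z)/2$ and $h=0$. The single-excitation sector is then exactly the Holstein polaron problem.

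The drive consists of cycles $k=0,1,2,\dots$, each made of $L+1$ pulses of length $\tau$. Pulse $l\ge1$ applies the force
\begin{equation}\label{drive}
H_{\rm dr}=-\sum_j m(\ddot u_j+\nu_2^2u_j)\,(\bw\cdot\bq_j)\,S^l_j,\qquad u_j=\bar u_l\,\mathrm{Re}(A_jf),
\end{equation}
where $f$ is a fixed function of the time elapsed within the pulse, and
\begin{equation}\label{pattern}
A_j=e^{iQ_k\cdot j}\big(\chi^l_j+\zeta_l\,\chi^l_{j-\be_l}e^{-iQ_k\cdot\be_l}\big),\qquad Q_k=2\pi k\theta,\qquad\zeta_l=\pm1 .
\end{equation}
We set $\theta=2^{1/2}$ for $D=1$ and $\theta=(2^{1/3},2^{2/3})$ for $D=2$. The pattern $A_j$ is one plane wave if $\chi^l=1$, and two otherwise. Only $Q_k$ modulo $2\pi$ matters, so the steering range is independent of $N$.

The smooth complex function $f$ vanishes together with $\dot f$ at both ends of the pulse, and satisfies
\begin{equation}\label{pulse}
\int_0^\tau f e^{\pm i\nu_st}dt=0\quad(s=1,2,3),\qquad\int_0^\tau f^2dt=0,\qquad\int_0^\tau|f|^2dt=\tau .
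\end{equation}
Such an $f$ exists for every $\tau$: the linear conditions leave an infinite-dimensional space, and a complex quadratic form in two or more variables has a nontrivial zero. The shape
\begin{equation}\label{example}
f=e^{-i\nu_2t}\,[\cos(2\pi t/\tau)-\cos(4\pi t/\tau)]
\end{equation}
meets the conditions up to relative errors $O(1/\Delta\tau)$, and we use it only for estimates.

Pulse $l=0$ is uniform, $H_{\rm dr}=\sum_j[(L+1)h_j-F(t)\,n_j\,\bw'\cdot\bq_j]$, with a unit vector $\bw'$ such that $\bw'\cdot\bv_1\ne0$. Writing $\bq_j(t)=\sum_s(\bv_sa_{js}e^{-i\nu_st}+\text{H.c.})$, we choose the real function $F$ in each cycle so that
\begin{equation}\label{zero}
-\int_{\rm pulse}F(t)\,\bw'\cdot\bq_j(t)\,dt=g\omega\int_{\rm cycle}(b_je^{-i\omega t}+\text{H.c.})\,dt .
\end{equation}
The six functions $e^{\pm i\nu_st}$ are linearly independent, so a solution exists in their span. It obeys $\sup|F|\le{\rm const}\times|g\omega|$ in all cycles. The simulated frequency $\omega$ is therefore set by the phase advance of $F$ between cycles, and it can be arbitrarily small.

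The force \eqref{drive} can be removed exactly. Let $p_j$ be the momentum conjugate to $\bw\cdot\bq_j$. During pulse $l\ge1$, transform with
\begin{equation}
W(t)=\prod_j\exp\big[-iS^l_j\,(u_jp_j-m\dot u_j\,\bw\cdot\bq_j)\big],
\end{equation}
which equals the identity at both ends of the pulse. It shifts $\bq_j$ by $\bw u_jS_j^l$ and $p_j$ by $m\dot u_jS^l_j$. The linear terms from the single-ion Hamiltonian and from $-iW^\dg\dot W$ cancel those of $H_{\rm dr}$. The other new single-ion terms are multiples of $(S^l_j)^2=1$. In the interaction picture of the single-ion motion, and up to a global phase, the dynamics is thus generated by
\begin{equation}\label{exact}
\tilde H(t)=\sum_{i<j}\big[\bq_i(t)+\bw u_iS^l_i\big]\cdot\T_{i-j}\big[\bq_j(t)+\bw u_jS^l_j\big].
\end{equation}
During pulse $0$ one sets $u_j=0$ and adds $H_{\rm dr}$ with $\bq_j\to\bq_j(t)$. We will see that the averaged couplings are
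\begin{equation}\label{J}
J_l=\frac{\zeta_l\,\bar u_l^2}{2(L+1)}\;\bw\cdot\T_{\be_l}\bw ,
\end{equation}
so their signs and sizes can be chosen freely.

\textit{Accuracy of the simulation}.-- Let $x_0=\max_s|\bv_s|$. Let $\E$ be the largest of the local energies $e^2x_0^2/d_0^3$, $e^2\bar u_l^2\sup|f|^2/d_0^3$, $x_0\sup|F|$, $|g\omega|$ and $\|h\|$. The small parameter is
\begin{equation}
\epsilon=\E\,(\tau+1/\Delta).
\end{equation}

\textbf{Theorem.} \emph{Let $O$ be a product of internal operators and displacement operators $\exp(zb_j^\dg-z^*b_j)$. Take any initial state with $\langle a_{js}^\dg a_{js}\rangle\le\bar n$ for all $j$ and $s$. Let $\langle O\rangle_{\rm ions}$ be evolved with $H_{\rm vib}+H_{\rm dr}$ and read in the frame where the $b$ modes rotate at $\nu_1-\omega$. Let $\langle O\rangle_H$ be evolved with Eq.~\eqref{target}. At the end of every cycle,}
\begin{equation}\label{main}
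\big|\langle O\rangle_{\rm ions}(t)-\langle O\rangle_H(t)\big|\le C\,\epsilon\,(1+\E t)^{2D+9}.
\end{equation}
\emph{The constant $C$ depends only on $L$, on $\bar n$, and on the norm, number of sites and displacement amplitudes of $O$. In particular, it is independent of $N$, $\omega$ and the filling.}

For the proof we set $\E=1$ and let $C$ denote any constant of this kind. Since $O$ is bounded, we may assume that $\epsilon(1+t)$ is below a small constant. By purification and density, it suffices to treat pure initial states of Schwartz class in the phonon coordinates. All operators below preserve that class, which justifies the differentiations.

By a \emph{two-site sum} we mean an operator $\sum_\lambda c_\lambda X_\lambda$ in which each $X_\lambda$ has two factors. Each factor is either a quadrature $\xi$ of one mode, namely $(a+a^\dg)/\sqrt2$ or $(a-a^\dg)/i\sqrt2$, or an internal operator of one ion with norm at most one. Its \emph{strength} is the maximum over sites of $\sum|c_\lambda|$, summed over the terms touching that site. With $N_b=\sum_jb_j^\dg b_j$, define
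\begin{equation}
\bar H(t)=e^{i\omega tN_b}He^{-i\omega tN_b}-\omega N_b+\sum_{s=2,3}\sum_{i\ne j}\kappa^s_{i-j}a_{is}^\dg a_{js}.
\end{equation}
This is the target in its interaction picture, together with two decoupled branches. Both $\tilde H$ and $\bar H$ have strength at most $C$, because $|r|^{-3}$ is summable for $D\le2$.

\emph{Step 1: $R(t)=\int_0^t(\tilde H-\bar H)\,dt'$ has strength at most $C\epsilon$.} Consider a pair of ions with $r=i-j$. The static phonon bilinears cancel in $\tilde H-\bar H$, since $\kappa^1_r=0$. The others oscillate at frequencies of at least $\Delta$, and contribute at most $C/(\Delta|r|^3)$.

The mixed terms $u_jS^l_j\,\bw\cdot\T_r\bq_i(t)$ integrate to zero over each pulse, by Eq.~\eqref{pulse}. The on-site terms integrate to zero over each cycle, by Eq.~\eqref{zero}. An unfinished cycle contributes a strength of at most $C\tau$.

It remains to treat the spin-spin terms of completed cycles. Equation \eqref{pulse} gives $\int u_iu_j\,dt=(\tau\bar u_l^2/2)\,\mathrm{Re}(A_iA_j^*)$. Dropping the index $l$,
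\begin{equation}
A_iA_j^*=(\chi_i\chi_j+\chi_{i-\be}\chi_{j-\be})\,e^{iQ_k\cdot r}
+\zeta\chi_i\chi_{j-\be}\,e^{iQ_k\cdot(r+\be)}+\zeta\chi_{i-\be}\chi_j\,e^{iQ_k\cdot(r-\be)} .
\end{equation}
A term independent of $k$ occurs only for $r=\pm\be$. It reproduces the bond of $H$ with the coupling \eqref{J}. Every other term is a multiple of $e^{2\pi ik\theta\cdot r'}$, with $r'\ne0$ and $|r'-r|\le1$. The partial sums of this exponential over $k$ are bounded by $1/(2|\theta\cdot r'|_{\mathbb Z})$, where $|\cdot|_{\mathbb Z}$ is the distance to the nearest integer. It therefore suffices to show that
\begin{equation}\label{dioph}
\sum_{r\ne0}\frac{1}{|r|^3\,|\theta\cdot r|_{\mathbb Z}}<\infty .
\end{equation}

The difference between $\theta\cdot r$ and its nearest integer is a nonzero algebraic integer in $\mathbb Q(2^{1/(D+1)})$. Its product with its $D$ other conjugates, each of size $O(|r|)$, is a nonzero integer. Hence $|\theta\cdot r|_{\mathbb Z}\ge c|r|^{-D}$ with $c>0$. The points $\theta\cdot r$ modulo $1$ with $|r|\le2^p$, including $r=0$, are thus mutually separated by at least $c\,2^{-(p+1)D}$. Summing a harmonic series gives
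\[
\sum_{0<|r|\le2^p}|\theta\cdot r|_{\mathbb Z}^{-1}\le C(p+1)2^{pD}.
\]
The sum \eqref{dioph} is then at most $C\sum_p(p+1)2^{p(D-3)}$, which is finite.

\emph{Step 2: under $\tilde H$, every quadrature obeys $\|\xi\psi(t)\|\le C(1+t)^3$.} The Heisenberg equations for the vector of quadratures read $\dot\xi=M(t)\xi+\Sigma(t)$. Each component of $\Sigma$ is an evolved internal operator of norm at most $C$. The real matrix $M$ has blocks $\|M_{ij}\|\le C|i-j|^{-3}$. Its static part $\bar M$ is antisymmetric, because it conserves the phonon number. As in Step 1, $P(t)=\int_0^t(M-\bar M)\,dt'$ has norm at most $C\epsilon$.

If $\dot x=Mx$, then $x'=(1-P)x$ obeys $\dot x'=\bar Mx'+(\bar MP-PM)x$. The propagator $\Phi$ of $M$ therefore satisfies $\|\Phi(t,t')\|\le Ce^{C\epsilon|t-t'|}\le C$ on $\ell^2$.

We also need the row sums of $\Phi$. A row $y(t')$ of $\Phi(t,t')$ solves $\partial_{t'}y=-M^Ty$, and $y(t)$ is a unit vector at some site $j_0$. Let $\rho$ denote multiplication by $\rho_j=|j-j_0|^{2/3}$. Duhamel's formula gives
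\[
\|\rho^{p}y(t')\|_2\le C\int_{t'}^t\big\|[\rho^p,M^T]\,y\big\|_2\,dt''\qquad(p=1,2).
\]
We have $|\rho_i-\rho_j|\le|r|^{2/3}$, and $|r|^{-7/3}$ is summable, so $\|\rho y\|_2\le Ct$. Next, $|\rho_i^2-\rho_j^2|\le2|r|^{2/3}\rho_j+|r|^{4/3}$, and Young's inequality yields
\begin{equation}
\big\|[\rho^2,M^T]\,y\big\|_2\le C\|\rho y\|_2+C\,\big\||r|^{-5/3}\big\|_{4/3}\,\|y\|_{4/3}\le C(1+t).
\end{equation}
The last step uses H\"older's inequality, $\|y\|_{4/3}\le\|(1+\rho)^{-1}\|_4\,\|(1+\rho)y\|_2$. The lattice sums that appear, of $|r|^{-20/9}$ and $|r|^{-8/3}$, converge for $D\le2$. It follows that
\[
\|y\|_1\le\|(1+\rho^2)^{-1}\|_2\,\|(1+\rho^2)y\|_2\le C(1+t)^2 .
\]
The claim follows on applying $\xi(t)=\Phi(t,0)\xi(0)+\int_0^t\Phi(t,t')\Sigma(t')\,dt'$ to $\psi(0)$, for which $\|\xi\psi(0)\|^2\le2\bar n+1$.

\emph{Step 3: the ideal evolution of $O$ is local and smooth.} For $0\le t'\le t$ put
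\begin{equation}
O(t')=e^{i\omega t'N_b}\,e^{iH(t-t')}\,O\,e^{-iH(t-t')}\,e^{-i\omega t'N_b},\qquad\partial_{t'}O(t')=-i[\bar H(t'),O(t')].
\end{equation}
Define $O^{(\ell)}(t')$ in the same way, with $H$ restricted to the sites within distance $\ell$ of the support of $O$.

We use the Lieb--Robinson bound of Ref.~\cite{NRSS}. For a Hamiltonian with arbitrary self-adjoint on-site terms and nearest-neighbor terms of norm at most $C$, it states that $\|[A(t),B]\|\le C\|A\|\|B\|\,|\mathrm{supp}A|\,e^{v|t|-2\ell}$ when the supports of $A$ and $B$ are a distance $\ell$ apart. The constants depend on neither the on-site terms nor the volume. Duhamel's formula, summed over the bonds added when $\ell$ grows by one, gives $\|O^{(\ell)}-O^{(\ell-1)}\|\le Ce^{vt-\ell}$.

Let $\|B\|_{(p)}$ be the largest norm of a $p$-fold nested commutator of $B$ with quadratures. Such a commutator is a mixed derivative of $B$ conjugated by $\prod_{a=1}^pe^{iz_a\xi_a}$. This conjugation multiplies $O$ by a phase. It changes the interaction-picture target only by terms proportional to $z_an_j$, of norm at most $C|z_a|$. The Dyson series in these terms gives $\|O^{(\ell)}\|_{(p)}\le C_p(1+t)^p$, uniformly in $\ell$.

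Now set $\ell_0=\lceil vt\rceil+1$, $B_{\ell_0}=O^{(\ell_0)}$, and $B_\ell=O^{(\ell)}-O^{(\ell-1)}$ for $\ell>\ell_0$. Then $O(t')=\sum_{\ell\ge\ell_0}B_\ell$, and $B_\ell$ acts on at most $C\ell^D$ sites. Taylor's theorem for $e^{iz\xi}Be^{-iz\xi}$ gives Landau's inequality, $\|B\|_{(p)}^2\le4\|B\|_{(p-1)}\|B\|_{(p+1)}$. Using it for $p=1,\dots,4$ in turn, we obtain
\begin{equation}\label{smooth}
\|B_\ell\|_{(p)}\le C(1+t)^p\,e^{-(\ell-\ell_0)/16}\qquad(0\le p\le4).
\end{equation}

\emph{Step 4: comparison of the two evolutions.} Averages are now taken in the state $\psi(t')$ evolved with $\tilde H$. Let $X$ and $X'$ be terms of two-site sums. Because $[\xi\xi',B]=\xi[\xi',B]+[\xi,B]\xi'$, a commutator with such a term leaves at most one new quadrature as an explicit factor. After reordering, $[X,[X',B_\ell]]$ is therefore a sum of boundedly many operators of the forms $B'$, $\xi B'$ and $\xi B'\xi'$. Here $B'$ is a $p$-fold commutator of $B_\ell$ with quadratures, multiplied by internal operators. If there are $a\le2$ explicit quadratures, then $a+p\le4$.

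By the Cauchy--Schwarz inequality, Step 2 and Eq.~\eqref{smooth}, each average is at most $C(1+t)^{3a+p}e^{-(\ell-\ell_0)/16}$, where $3a+p\le8$. The commutator vanishes unless $X'$ touches the support of $B_\ell$, and $X$ touches that of $B_\ell$ or $X'$. For two-site sums $Y$ and $Y'$ of strengths $\gamma$ and $\gamma'$, such pairs have total weight at most $C\gamma\gamma'\ell^{2D}$. Summing over $\ell$ gives
\begin{equation}\label{double}
\big|\langle[Y,[Y',O(t')]]\rangle\big|\le C\gamma\gamma'(1+t)^{2D+8},\qquad
\big|\langle[Y',O(t')]\rangle\big|\le C\gamma'(1+t)^{2D+8},
\end{equation}
where the second bound follows in the same way. Direct differentiation, with $\dot R=\tilde H-\bar H$, yields
\begin{equation}\label{identity}
\frac{d}{dt'}\big\langle O(t')-i[R,O(t')]\big\rangle=\big\langle[\tilde H,[R,O(t')]]-[R,[\bar H,O(t')]]\big\rangle .
\end{equation}
At $t'=0$ we have $R=0$ and $\langle O(0)\rangle=\langle O\rangle_H(t)$. At $t'=t$ we have $W=1$ and $\langle O(t)\rangle=\langle O\rangle_{\rm ions}(t)$. Integrating Eq.~\eqref{identity} and using Step 1 and Eq.~\eqref{double} proves Eq.~\eqref{main}. \hfill$\square$

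\textit{Limits of validity and parameter range}.-- Fix the traps, the pulse shape $f$ and the amplitudes $\bar u_l$. Increasing $d_0$ reduces all $J_l$ by a common factor, and we reduce $\omega$ and $h$ by the same factor at fixed $g$. The simulated model is unchanged, $\E/J$ stays bounded, and $\epsilon$ decreases in proportion to $J$. Any $J/\omega$ and any $g$ can therefore be simulated up to a given $Jt$, in a laboratory time inversely proportional to the tolerated error and independent of $N$.

The result also tolerates imperfections such as trap-frequency disorder or a residual $\kappa^1_r$. Suppose they add to $\tilde H$ a two-site sum whose coefficients at separation $r$ total at most $\delta\,\E(1+|r|)^{-3}$. This adds a single commutator to Eq.~\eqref{identity} and a factor $e^{C\delta t}$ to the bound on $\Phi$. Equation \eqref{main} then holds with $\epsilon+\delta$ in place of $\epsilon$.

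To indicate the scales, take $^9$Be$^+$ at $3$~T, as in Ref.~\cite{JainExp}, so that $\omega_c/2\pi=5.1$~MHz. For $\Omega/2\pi=0.70$~MHz, Eq.~\eqref{freq} gives $\nu_2/2\pi=2.6$~MHz, $\nu_3/2\pi=4.4$~MHz and $\Delta/2\pi=1.4$~MHz. A two-level chain along $y$ has $J=e^2\bar u^2/3d_0^3$. With $d_0=50~\mu$m and $\bar u=10$~nm, this is $J/2\pi\approx90$~Hz. The shape \eqref{example} with $\tau=20~\mu$s needs a peak force near $8\times10^{-21}$~N and a peak displacement of $40$~nm. A cycle then lasts $0.035/J$, and $\epsilon\approx0.14$ for $g\omega=J$. This hopping rate is below the $0.6$~kHz quoted for ten ions in Ref.~\cite{Marijanovic}, but it holds for every $N$.

These numbers are not certified error bars, since we have neither evaluated $C$ nor optimized the exponent in Eq.~\eqref{main}. The model omits decoherence, anharmonicity and corrections to the Lamb--Dicke limit. It also omits the tilt of the force caused by beam steering, which is of the order of the effective optical wavelength divided by $d_0$.

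\textit{Polaron ground state}.-- To extract polaron properties from the dynamics, we need the ground state of the infinite lattice to be isolated at zero momentum and to overlap with the bare carrier. These facts are known~\cite{Lowen}, and we include a short derivation. Let $J,\omega,g>0$. In the frame of the carrier, and after $b_j\to-b_j$, the Hamiltonian at total quasi-momentum $K$ is
\begin{equation}
\mathcal H(K)=\omega N_b-g\omega(b_0+b_0^\dg)-J\sum_{|r|=1}e^{iK\cdot r}\mathcal T_r ,
\end{equation}
where $\mathcal T_r$ translates the phonons by $r$. In the occupation basis, $\mathcal H(0)$ is irreducible and has nonpositive off-diagonal elements. Replacing the amplitudes of a trial state by their moduli shows that $\mathcal H(K)\ge E_0$, where $E_0$ is the bottom of the spectrum of $\mathcal H(0)$.

Let $\Pi$ project on the spectrum of $\mathcal H(0)$ in $[E_0,E_0+\omega/2]$, and put $b_K=\sum_je^{iK\cdot j}b_j$. The relation $b_K\mathcal H(0)=[\mathcal H(K)+\omega]b_K-g\omega$ gives, as an identity between square-integrable functions of $K$,
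\begin{equation}
b_K\Pi=g\omega\int_0^\infty e^{-x[\mathcal H(K)+\omega]}\,e^{x\mathcal H(0)}\,\Pi\,dx .
\end{equation}
The integrand has norm at most $e^{-x\omega/2}$, and its $K$ derivatives have norm at most $2Jx\,e^{-x\omega/2}$. By Parseval's identity, the quadratic form of $\sum_j(1+|j|^2)b_j^\dg b_j$ is bounded on the range of $\Pi$. That operator has only finitely many eigenstates below any level, so $\Pi$ has finite rank.

Thus $E_0$ is an eigenvalue, separated from the rest of the spectrum by a gap $\Gamma>0$. By the Perron--Frobenius theorem it is simple, with a strictly positive eigenvector $\psi_0$. The residue $Z=|\langle{\rm vac}|\psi_0\rangle|^2$ is therefore positive. Analytic perturbation theory~\cite{Kato} shows that $E_0$ is analytic in $\omega>0$, and the Hellmann--Feynman theorem gives
\begin{equation}\label{HF}
\bar N_{\rm ph}\equiv\langle\psi_0|N_b|\psi_0\rangle=\frac{\partial E_0}{\partial\omega}\bigg|_{J,\;g\omega}.
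\end{equation}

\textit{Experimental validation}.-- Fix $J/\omega$ and $g$, scale $d_0$ as above, and write $\Lambda=\ln(1/\epsilon)$. We show that \emph{$E_0/J$, $Z$ and $\bar N_{\rm ph}$ of the infinite lattice can be measured with systematic error $\epsilon\Lambda^{O(1)}$, using an array of side $O(\Lambda)$ and times $O(\Lambda/J)$}. Unlike the phonon-number measurement of Ref.~\cite{SSBC}, this needs neither ground-state preparation nor phonon readout. We use units with $J=1$.

The first stage is Ramsey interferometry~\cite{Ramsey}. Cool the $b$ modes to the vacuum; the other two branches may be thermal. Prepare the central ion in $(|{\downarrow}\rangle+|{\uparrow}\rangle)/\sqrt2$ and all others in $|{\downarrow}\rangle$. Since $H$ annihilates the empty lattice, $2\langle\sigma_j^-\rangle_H(t)$ is the propagator of one carrier from the center to site $j$. On the infinite lattice, its sum over $j$ is
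\begin{equation}
G(t)=\langle{\rm vac}|e^{-it\mathcal H(0)}|{\rm vac}\rangle,\qquad G(-t)=G(t)^* .
\end{equation}
In the expansion in powers of the hopping, paths with more than $\ell$ steps contribute at most $\sum_{p>\ell}(2Dt)^p/p!$. For $t=O(\Lambda)$, a radius $\ell=O(\Lambda)$ makes this smaller than $\epsilon$. Applying Eq.~\eqref{main} at each site within that radius gives $G(t)$ with error $O(\epsilon\Lambda^{3D+9})$.

The second stage is a Gaussian filter~\cite{Gaussian}. For $E\le E_0+\Gamma/2$, the spectral theorem gives
\begin{equation}
\int\frac{dt}{\sqrt{2\pi}\,t_0}\,e^{iEt-t^2/2t_0^2}\,G(t)=Z\,e^{-t_0^2(E-E_0)^2/2}+O\big(e^{-t_0^2\Gamma^2/8}\big).
\end{equation}
Take $t_0=\sqrt{8\Lambda}/\Gamma$ and cut the integral at $|t|=t_0\sqrt{2\Lambda}=O(\Lambda)$. The remainder and the discarded tail are both $O(\epsilon)$. Sampling only at the ends of cycles adds another $O(\epsilon)$, because $\dot G$ is bounded. The lowest peak of the signal is thus a Gaussian of known width. Two of its values, $1/t_0$ apart and within $1/t_0$ of its center, determine $E_0$ and $Z$ to the stated accuracy.

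Finally, repeat the measurement of $E_0$ at $O(\Lambda)$ Chebyshev points in $[\omega/2,3\omega/2]$, keeping $g\omega$ fixed. This changes only the waveform $F$. By analyticity, the derivative of the interpolating polynomial converges geometrically to that of $E_0$. The data errors are amplified by at most $O(\Lambda^2\ln\Lambda)$, the product of Markov's factor and the Lebesgue constant. Equation \eqref{HF} then gives $\bar N_{\rm ph}$.

The constants in this protocol grow when $Z$ or $\Gamma$ is small. At strong coupling one may prefer the displaced Green's functions of Ref.~\cite{Marijanovic}, and the theorem covers the displacement operators that they involve.

\textit{Multiple-excitation regime}.-- In a two-level chain, $H$ contains only nearest-neighbor hopping, so the Jordan--Wigner transformation leaves no strings. The theorem therefore covers the spinless Holstein chain at every filling. In the plane, two-level ions give hard-core bosons. To obtain fermions we use Kitaev's Majorana representation in its square-lattice form~\cite{Kitaev}.

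Assign to each site the Majorana operators $\beta_j^\mu$ and $\gamma_j^\alpha$, with $\mu,\alpha=1,\dots,4$. Let $P_j$ be their product, and identify the eight states with $P_j=1$ with internal levels of ion $j$. Label the four sets of alternating bonds by $\mu$, so that no site meets the same label twice. Use $L=16$ pulses, with $S^{\mu\alpha}=i\beta^\mu\gamma^\alpha$ on the bonds labeled $\mu$, and $J_l=J/2$.

For $\sigma=1,2$ define $c_{j\sigma}=(\gamma_j^{2\sigma-1}+i\gamma_j^{2\sigma})/2$ on the even sublattice, and $i$ times this expression on the odd one. On a bond with $i$ even and $j$ odd, put $\hat u_{ij}=i\beta_i^\mu\beta_j^\mu$. Then $S_i^{\mu\alpha}S_j^{\mu\alpha}=-i\hat u_{ij}\gamma_i^\alpha\gamma_j^\alpha$ and $\sum_\alpha i\gamma_i^\alpha\gamma_j^\alpha=2\sum_\sigma(c^\dg_{i\sigma}c_{j\sigma}+\text{H.c.})$. The occupations $n_{j\sigma}=c_{j\sigma}^\dg c_{j\sigma}$ are single-ion operators. With $n_j=n_{j1}+n_{j2}$ and $h_j=Un_{j1}n_{j2}$, Eq.~\eqref{target} becomes
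\begin{equation}\label{HH}
H=-J\sum_{\langle ij\rangle,\sigma}\hat u_{ij}\,(c_{i\sigma}^\dg c_{j\sigma}+\text{H.c.})
+\sum_j\big[Un_{j1}n_{j2}+\omega b_j^\dg b_j+g\omega\,n_j(b_j+b_j^\dg)\big].
\end{equation}
The $\hat u_{ij}$ commute with one another and with $H$. For $\hat u_{ij}=1$ this is the Hubbard--Holstein model.

To encode a state of definite fermion parity, set all $\hat u_{ij}=1$. Choose the state of the unpaired $\beta$ operators on the boundary so that $\prod_jP_j=1$, and apply $2^{(N-1)/2}\prod_j[(1+P_j)/2]$. This map is an isometry, because the product of $P_j$ over any nonempty proper subset of sites flips at least one $\hat u_{ij}$. The projector commutes with $H$, so the encoded state follows Hubbard--Holstein dynamics.

Local parity-even fermion observables are generated by the on-site bilinears and the bond bilinears $i\gamma_i^\alpha\gamma_j^\alpha$. They are thus represented by local ion operators, and Eq.~\eqref{main} applies to them. Dropping two $\beta$'s gives the spinful chain, and dropping two $\gamma$'s gives spinless fermions in the plane. Each of these needs only four levels. In two dimensions the encoded initial state is entangled, and its preparation is a separate task that the theorem does not address.

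\textit{Conclusions}.-- We have shown that globally driven microtrap arrays can simulate the Holstein and Hubbard--Holstein models in one and two dimensions, from the anti-adiabatic to the adiabatic regime and at any filling. The polarization \eqref{magic} removes the resonant phonon hopping, and the steering sequence \eqref{pattern} removes the long-range carrier hopping. All remaining errors of the harmonic, linearly driven array obey the bound \eqref{main}, whatever the number of ions. Determining the actual size of the error at the parameters quoted above, including decoherence, will require numerical work or experiments.

\begin{thebibliography}{99}
\bibitem{Porras} D. Porras and J. I. Cirac, Phys. Rev. Lett. \textbf{92}, 207901 (2004).
\bibitem{Holstein} T. Holstein, Ann. Phys. (N.Y.) \textbf{8}, 343 (1959).
\bibitem{Alexandrov} A. S. Alexandrov and J. T. Devreese, \emph{Advances in Polaron Physics} (Springer, Berlin, 2010).
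\bibitem{SSBC} V. M. Stojanovi\'c, T. Shi, C. Bruder, and J. I. Cirac, Phys. Rev. Lett. \textbf{109}, 250501 (2012).
\bibitem{Knorzer} J. Kn\"orzer, T. Shi, E. Demler, and J. I. Cirac, Phys. Rev. Lett. \textbf{128}, 120404 (2022).
\bibitem{Mezzacapo} A. Mezzacapo, J. Casanova, L. Lamata, and E. Solano, Phys. Rev. Lett. \textbf{109}, 200501 (2012).
\bibitem{Marijanovic} F. Marijanovi\'c, U. Bhattacharya, A. Menon, V. So, G. Pagano, and E. Demler, arXiv:2610.18970.
\bibitem{Pushing} J. I. Cirac and P. Zoller, Nature \textbf{404}, 579 (2000); J. J. Garc\'ia-Ripoll, P. Zoller, and J. I. Cirac, Phys. Rev. A \textbf{71}, 062309 (2005).
\bibitem{Filter} A. Ajoy and P. Cappellaro, Phys. Rev. Lett. \textbf{110}, 220503 (2013); D. Hayes, S. T. Flammia, and M. J. Biercuk, New J. Phys. \textbf{16}, 083027 (2014); T. E. Lee, Phys. Rev. A \textbf{94}, 040701 (2016). For a multi-tone alternative see A. Kyprianidis, A. J. Rasmusson, and P. Richerme, arXiv:2310.07859.
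\bibitem{Nevado} P. Nevado and D. Porras, Phys. Rev. A \textbf{93}, 013625 (2016).
\bibitem{Trivedi} R. Trivedi, A. Franco Rubio, and J. I. Cirac, Nat. Commun. \textbf{15}, 6507 (2024).
\bibitem{Junemann} J. J\"unemann, A. Cadarso, D. P\'erez-Garc\'ia, A. Bermudez, and J. J. Garc\'ia-Ripoll, Phys. Rev. Lett. \textbf{111}, 230404 (2013).
\bibitem{Jain} S. Jain, J. Alonso, M. Grau, and J. P. Home, Phys. Rev. X \textbf{10}, 031027 (2020).
\bibitem{Magic} See, e.g., S. Giovanazzi, A. G\"orlitz, and T. Pfau, Phys. Rev. Lett. \textbf{89}, 130401 (2002), for rotating dipoles, and R. Schmied, J. H. Wesenberg, and D. Leibfried, New J. Phys. \textbf{13}, 115011 (2011), for oriented microtraps.
\bibitem{Kretzschmar} M. Kretzschmar, Int. J. Mass Spectrom. \textbf{275}, 21 (2008).
\bibitem{NRSS} B. Nachtergaele, H. Raz, B. Schlein, and R. Sims, Commun. Math. Phys. \textbf{286}, 1073 (2009), Sec.~2.
\bibitem{JainExp} S. Jain \emph{et al.}, Nature \textbf{627}, 510 (2024).
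\bibitem{Lowen} H. L\"owen, Phys. Rev. B \textbf{37}, 8661 (1988); B. Gerlach and H. L\"owen, Rev. Mod. Phys. \textbf{63}, 63 (1991).
\bibitem{Kato} T. Kato, \emph{Perturbation Theory for Linear Operators} (Springer, Berlin, 1966), Chap.~VII.
\bibitem{Ramsey} M. Knap \emph{et al.}, Phys. Rev. Lett. \textbf{111}, 147205 (2013). For polarons see V. M. Stojanovi\'c, M. Vanevi\'c, E. Demler, and L. Tian, Phys. Rev. B \textbf{89}, 144508 (2014), and C. B. Bark \emph{et al.}, arXiv:2612.06317.
\bibitem{Gaussian} G. Wang, D. Stilck Fran\c{c}a, R. Zhang, S. Zhu, and P. D. Johnson, Quantum \textbf{7}, 1167 (2023).
\bibitem{Kitaev} A. Kitaev, Ann. Phys. (N.Y.) \textbf{321}, 2 (2006); H. Yao, S.-C. Zhang, and S. A. Kivelson, Phys. Rev. Lett. \textbf{102}, 217202 (2009); S. Chulliparambil, U. F. P. Seifert, M. Vojta, L. Janssen, and H.-H. Tu, Phys. Rev. B \textbf{102}, 201111 (2020).
\end{thebibliography}

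\end{document}
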